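\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\MM}{\mathbb M}

\title[The level $3$ Mukai map]{Level $3$ curves, K3 surfaces and Fano threefolds:\\ a short proof of a theorem of Garbagnati and Verra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The level $3$ Mukai map sends a curve of genus $g$, lying on a K3 surface with a standard cyclic triple cover, to the same curve together with the induced line bundle of order $3$. A theorem of Garbagnati and Verra says that this map is birational for $g=5$ and is not of maximal rank for $g=4,6$. For $g=6$ they give only a sketch. We give a short and complete proof of the three statements. It uses one explicit curve in genus $4$, one Koszul complex in genus $5$, and the cyclic permutation of the factors of $\PP^2\times\PP^2\times\PP^2$ in genus $6$.
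\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to explain by elementary means how K3 surfaces parametrize \emph{level $3$ curves} of genus $4$, $5$ and $6$. These are pairs $(C,\eta)$, where $C$ is a smooth complex projective curve and $\eta\in\Pic C$ has order $3$. In genus $g$ they have an irreducible moduli space $\mathcal R_{g,3}$ of dimension $3g-3$, see \cite{CEFS}.

The surfaces come from Nikulin's work on symplectic automorphisms \cite{N}. The quotient of a K3 surface by such an automorphism of order $3$ has a K3 surface $S$ as its minimal resolution, and the cover is defined by a line bundle $\cE$ on $S$. Adding a polarization $\cL$ of genus $g$ orthogonal to $\cE$, one obtains a \emph{level $3$ K3 surface} $(S,\cL,\cE)$. The standard family $\mathcal F^\perp_{g,3}$ of these triples, recalled in section 2, has dimension $7$. The further choice of a smooth $C\in|\cL|$ gives a moduli space $\mathcal P^\perp_{g,3}$ of dimension $g+7$ and the \emph{level $3$ Mukai map}
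\begin{equation}
r_{g,3}:\mathcal P^\perp_{g,3}\to\mathcal R_{g,3},\qquad [S,\cL,\cE,C]\mapsto[C,\cE\otimes\cO_C].
\end{equation}
It has \emph{maximal rank} if its image has dimension $\min\{g+7,\,3g-3\}$.

The classical Mukai map, with no level structure, is birational in genus $11$ and is not of maximal rank in genus $10$ and $12$, see \cite{Mu,Mu1,Be2}. In level $2$ the same happens around genus $7$, see \cite{FV,KLV}. Garbagnati and Verra found this pattern again in level $3$, \cite[Theorem 1.1]{GV}.

\begin{theorem}\label{main}
The level $3$ Mukai maps have the following properties:
\begin{enumerate}
\item $r_{4,3}$ is not of maximal rank;
\item $r_{5,3}$ is birational;
\item $r_{6,3}$ is not of maximal rank.
\end{enumerate}
\end{theorem}

We compare our proof with that of \cite{GV}, the only earlier one known to us. As in that paper, (1) and (2) are read from the multiplication map
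\begin{equation}\label{mu}
\mu_C:H^0(\omega_C\otimes\eta^{-1})\otimes H^0(\omega_C\otimes\eta)\to H^0(\omega_C^{\otimes2}).
\end{equation}
The idea of lifting $\mu_C$ to the surface is theirs. The properties of line bundles on $S$ that we need are also found there; we deduce them afresh from one remark, Lemma~\ref{shape}.

In genus $4$, Garbagnati and Verra observe that $\mu_C$ is degenerate on the image of $r_{4,3}$. For its nondegeneracy at a general point they appeal to a computer verification in \cite{CEFS}, or to \cite{BaV}. We replace this input by an example which can be checked by hand.

In genus $5$ they embed $S$ in $\PP^3\times\PP^3$ and show that it is a complete intersection, by studying curves of genus $3$ on it. We avoid this model. A Koszul complex shows directly that a quartic model of $S$ is a degeneracy locus of $\mu_C$. The mechanism is the classical one behind linear determinantal equations, see \cite{Be1}.

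In genus $6$ they sketch an argument with a pencil of singular surfaces having contact along a curve, and postpone the proof. We use instead smooth surfaces in the smooth Fano threefolds
\[
\beta(x,y)=\beta(y,z)=\beta(z,x)=0\quad\text{in }\PP^2\times\PP^2\times\PP^2,
\]
where $\beta$ is a bilinear form. These belong to the family 3.13 of Mori and Mukai \cite{MM}; for its model in $(\PP^2)^3$ and its symmetry see \cite[(1.2.6) and \S2]{P}. The use of pencils of anticanonical surfaces to produce fibres of a Mukai map goes back to Mukai, see \cite{Be2}, and it also guides \cite{GV}. What we add is that the invariant anticanonical surfaces of these threefolds give the general point of $\mathcal F^\perp_{6,3}$.

Section 2 lists the background we assume. Section 3 treats two linear systems on $S$. The theorem is proved in sections 4 and 5.

\section{Preliminaries on level $3$ K3 surfaces}

We work over $\mathbb C$ and all surfaces are projective. A divisor is \emph{acyclic} if its line bundle has no nonzero cohomology. We use the following standard facts on a K3 surface, see \cite{SD}.
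\begin{itemize}
\item[$\circ$] One has $\chi(D)=D^2/2+2$. Hence $D$ and $-D$ are acyclic if $D^2=-4$ and neither class is effective.
\item[$\circ$] If $D$ is an integral curve, or is nef and big, then $h^0(D)=D^2/2+2$. An integral curve has $D^2\ge-2$.
\item[$\circ$] If $D$ is an integral curve and $D^2>0$, then $|D|$ has no base points.
\end{itemize}
We also recall that a birational map between K3 surfaces is an isomorphism.

\begin{definition}
A \emph{level $3$ K3 surface of genus $g$} is a triple $(S,\cL,\cE)$ as follows. The K3 surface $S$ contains six disjoint chains $B_i+B_i'$, $i=1,\dots,6$, each formed by two smooth rational curves with $B_iB_i'=1$. The line bundle $\cE=\cO_S(E)$ satisfies
\[
3E\sim\sum_{i}(B_i+2B_i').
\]
Finally $\cL=\cO_S(C)$, where $C$ is a smooth connected curve of genus $g\geq2$ disjoint from the chains.
\end{definition}

An isomorphism of triples is an isomorphism of surfaces preserving the two line bundles. We put
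\[
B=\sum_i(B_i+B_i'),\qquad B'=\sum_iB_i',\qquad \mathring E=B-E.
\]
Exchanging each $B_i$ with $B_i'$ exchanges $E$ with $\mathring E$. One computes
\begin{equation}\label{numbers}
\begin{gathered}
EB_i=0,\qquad EB_i'=-1,\qquad 2E-\mathring E\sim B',\\
E^2=\mathring E^2=(E-\mathring E)^2=-4,\qquad B^2=B'^2=-12.
\end{gathered}
\end{equation}
Let $\MM\subset\Pic S$ be the negative definite lattice generated by $E$ and the twelve components of $B$. The triple is \emph{standard} if
\[
\Pic S=\ZZ C\oplus\MM .
\]

We recall the spaces which appear in Theorem~\ref{main}, see \cite{N,D,GP} and the definitions in \cite[\S3]{GV}. The triples for which $\ZZ C\oplus\MM$ is primitive in $\Pic S$ have an irreducible moduli space $\mathcal F^\perp_{g,3}$ of dimension $7$. Its points outside countably many proper closed subsets are standard triples. The quadruples $(S,\cL,\cE,C)$, with $[S,\cL,\cE]\in\mathcal F^\perp_{g,3}$ and $C\in|\cL|$ smooth, have an irreducible moduli space $\mathcal P^\perp_{g,3}$ of dimension $g+7$.

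In genus $6$ we will use the following result, \cite[\S\S5--6]{N}, see also \cite[\S3.4]{GP}.

\begin{theorem}[Nikulin]\label{nikulin}
Let $\sigma$ be a symplectic automorphism of order $3$ of a K3 surface $\tilde S$. Then the minimal resolution $S$ of $\tilde S/\sigma$ is a K3 surface and its exceptional curves form six disjoint chains $B_i+B_i'$. With a suitable labelling, $\sum(B_i+2B_i')$ is divisible by $3$ in $\Pic S$, and the resulting lattice $\MM$ is primitive in $\Pic S$.
\end{theorem}

In this situation the nonzero torsion elements of $\Pic(S\setminus B)$ are the restrictions of $E$ and $\mathring E$. So they are the two nontrivial eigensheaves of the \'etale triple cover of $S\setminus B$ given by $\tilde S$. We always label the curves so that $E$ corresponds to the eigenvalue $\zeta=e^{2\pi i/3}$ of $\sigma$. With this convention $(S,\cE)$ determines the cover and its generator, and hence the pair $(\tilde S,\sigma)$.

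\section{Two standard linear systems}

In this section $(S,\cL,\cE)$ is a standard triple of genus $g\ge4$, the curve $C\in|\cL|$ is smooth and $\eta=\cE\otimes\cO_C$. In the notation of \cite{GV} we set
\[
H=C-E,\qquad \mathring H=C-\mathring E .
\]

\begin{lemma}\label{shape}
Let $D$ be an effective divisor on $S$. If $CD=0$, then $D$ is supported on $B$. If $CD=2g-2$, then $D=R+Z$, where $R$ is an integral curve not contained in $B$ and $Z\ge0$ is supported on $B$.
\end{lemma}

\begin{proof}
If $CD=0$ the class of $D$ lies in $\MM$. Hence $3D+Z_1\sim Z_2$ for some effective divisors $Z_1,Z_2$ supported on $B$. Since $B$ is negative definite, $Z_2$ does not move, so $3D+Z_1=Z_2$. This proves the first statement. The second follows, because the degree on $C$ of any curve is a nonnegative multiple of $2g-2$.
\end{proof}

\begin{lemma}\label{acyclic}
The divisors $\pm E$, $\pm\mathring E$ and $\pm(E-\mathring E)$ are acyclic.
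\end{lemma}

\begin{proof}
They have square $-4$ and are orthogonal to $C$. None is equivalent to an integral combination of the components of $B$, so none is effective by Lemma~\ref{shape}.
\end{proof}

\begin{proposition}\label{free}
The systems $|H|$ and $|\mathring H|$ have no base points. Moreover
\[
h^0(H)=h^0(\mathring H)=g-1,\qquad h^0(H+\mathring H)=4g-8 .
\]
\end{proposition}

\begin{proof}
Riemann--Roch gives $h^0(H)\ge H^2/2+2=g-1$. Write a general member of $|H|$ as $R+Z$, as in Lemma~\ref{shape}. It has the least possible multiplicity along each component of $B$, so $Z$ is contained in every member. Thus $h^0(H)=h^0(R)=R^2/2+2$, and
\[
H^2\le R^2=H^2-2HZ+Z^2 .
\]
By \eqref{numbers} we have $HZ\ge0$. Therefore $Z^2\ge0$, that is, $Z=0$. So $H$ is the class of an integral curve of positive square, which gives the statements on $H$. The case of $\mathring H$ is symmetric. Finally $H+\mathring H\sim2C-B$ is nef, of square $8g-20>0$.
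\end{proof}

Since $-E$ and $-\mathring E$ are acyclic, restriction to $C$ gives identifications
\begin{equation}\label{U}
U:=H^0(H)=H^0(\omega_C\otimes\eta^{-1}),\qquad
\mathring U:=H^0(\mathring H)=H^0(\omega_C\otimes\eta).
\end{equation}
Hence $\mu_C$ factors as multiplication on $S$ followed by restriction:
\begin{equation}\label{factor}
\mu_C:\ U\otimes\mathring U\xrightarrow{\ \mu_S\ }H^0(H+\mathring H)\xrightarrow{\ \rho\ }H^0(\omega_C^{\otimes2}).
\end{equation}

\section{The rank of the Mukai map in level $3$}

\subsection{\sf The case of genus $4$}

Here $\mu_C$ is a map between spaces of dimension $9$. The pairs for which it is not bijective form a closed subset $\mathcal D\subset\mathcal R_{4,3}$.

\begin{proposition}\label{example}
The subset $\mathcal D$ is not the whole of $\mathcal R_{4,3}$.
\end{proposition}

\begin{proof}
Choose three linearly independent polynomials $(x-a_k)(x-b_k)$, $k\in\ZZ/3\ZZ$, with six distinct roots. The equation
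\[
y^3\prod_k(x-b_k)=\prod_k(x-a_k)
\]
defines a smooth curve $C$ of bidegree $(3,3)$ in $\PP^1\times\PP^1$. It has genus $4$ and is not hyperelliptic. Put $P_k=(a_k,0)$, $Q_k=(b_k,\infty)$, $P=\sum P_k$, $Q=\sum Q_k$, and let $T$ be the divisor of poles of $x$. Then $K_C\sim P+T$ and
\[
\Div(x-a_k)=3P_k-T,\qquad \Div(x-b_k)=3Q_k-T,\qquad \Div(y)=P-Q .
\]
So $\eta=\cO_C(P_0-P_1+Q_1-Q_0)$ has trivial cube. It is nontrivial since $C$ is not hyperelliptic. Consider the divisors
\[
D_k=2P_k+2Q_k+P_{k-1}+Q_{k+1},\qquad D'_k=2P_k+2Q_k+P_{k+1}+Q_{k-1}.
\]
We have $D_k-D_{k-1}=3P_k-3Q_{k-1}+Q-P\sim0$, and symmetrically $D'_k\sim D'_{k-1}$. From $K_C\sim P+3Q_0$ we get $D_k\in|\omega_C\otimes\eta|$. The nine sums $D_j+D_k'$ are listed below. Each equals the bicanonical divisor $P+Q+2T$ plus the divisor of the function on its right.
\[
\begin{array}{lcl@{\qquad\quad}l}
D_k+D'_k&=&P+Q+3P_k+3Q_k, & (x-a_k)(x-b_k),\\[2pt]
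D_k+D'_{k+1}&=&2P+3Q_k+3Q_{k+1}, & y\,(x-b_k)(x-b_{k+1}),\\[2pt]
D_{k+1}+D'_k&=&2Q+3P_k+3P_{k+1}, & y^{-1}(x-a_k)(x-a_{k+1}).
\end{array}
\]
In particular $D_k'\in|\omega_C\otimes\eta^{-1}|$, and the nine functions represent elements of the image of $\mu_C$. The three functions in each row are linearly independent, and $1,y,y^{-1}$ are independent over $\mathbb C(x)$. Hence $\mu_C$ has rank $9$.
\end{proof}

\begin{theorem}\label{four}
The image of $r_{4,3}$ lies in $\mathcal D$. Thus $r_{4,3}$ is not of maximal rank.
\end{theorem}

\begin{proof}
For a standard triple, \eqref{factor} and Proposition~\ref{free} show that $\mu_C$ factors through a space of dimension $8$. Standard triples are dense, so the image lies in $\mathcal D$. By Proposition~\ref{example} we have $\dim\mathcal D<9=\min\{11,9\}$.
\end{proof}

\subsection{\sf The case of genus $5$}

\begin{theorem}\label{five}
The map $r_{5,3}$ is birational.
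\end{theorem}

We keep the notation of section 3, with $g=5$. Our task is to recover $S$ from $(C,\eta)$.

\begin{lemma}\label{acyclic5}
The divisors $\pm(C-B)$ and $\pm(C-B')$ are acyclic.
\end{lemma}

\begin{proof}
Let $N$ be $B$ or $B'$. Then $(C-N)^2=-4$, and $N-C$ is not effective since its degree on $C$ is negative. If $C-N$ is effective, Lemma~\ref{shape} gives an integral curve $R\sim C-(N+Z)$. The part of $N+Z$ on each of the six chains is nonzero, so it has square at most $-2$. Hence $R^2\le8-12=-4$, which is impossible.
\end{proof}

Let $\PP^3$ be the space of hyperplanes $W\subset U$, and let $p:S\to\PP^3$ be the morphism defined by $|H|$. It sends a point to the space of sections vanishing there.

\begin{proposition}\label{det}
One has
\[
p(S)=\{\,W\in\PP^3\ :\ \mu_C(W\otimes\mathring U)\ne H^0(\omega_C^{\otimes2})\,\}.
\]
\end{proposition}

\begin{proof}
The map $\rho$ in \eqref{factor} is bijective, since $H+\mathring H-C\sim C-B$ is acyclic. So we have to decide when $W\otimes\mathring U\to H^0(H+\mathring H)$ is surjective. If $W\in p(S)$ it is not, because $W$ has a base point and $|H+\mathring H|$ has none. If $W\notin p(S)$, then $W$ generates $\cO_S(H)$ and we have the exact Koszul complex
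\[
0\to\cO_S(\mathring H-2H)\to\cO_S(\mathring H-H)^{\oplus3}\to W\otimes\cO_S(\mathring H)\to\cO_S(H+\mathring H)\to0 .
\]
Its first two terms are acyclic, as $\mathring H-2H\sim B'-C$ and $\mathring H-H\sim E-\mathring E$. Therefore the last map is bijective on global sections.
\end{proof}

\begin{lemma}\label{quartic}
The map $p:S\to p(S)$ is an isomorphism over the complement of a finite set.
\end{lemma}

\begin{proof}
Since $H^2=4$, either $p(S)$ is a quadric or $p$ is birational onto a quartic. A quadric has a plane section made of two distinct lines, neither contained in $p(B)$. Its pull-back would be a member of $|H|$ with two components outside $B$, against Lemma~\ref{shape}. So $p$ is birational onto a quartic. A general plane section of this quartic is birational to a smooth member of $|H|$, which has genus $3$; hence that section is smooth. Thus $p(S)$ has finitely many singular points, and $p^{-1}$ is regular outside a finite set.
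\end{proof}

\begin{proof}[Proof of Theorem~\ref{five}]
By \eqref{U}, the pair $(C,\eta)$ determines $\PP^3$ and the curve $p(C)$ in it. By Proposition~\ref{det} it also determines the surface $p(S)$. By Lemma~\ref{quartic}, $S$ is the unique K3 model of $p(S)$, and $C$ is the unique integral curve of $S$ mapping onto $p(C)$. Finally $\cL=\cO_S(C)$ and $\cE=\cL\otimes p^*\cO(-1)$. So $r_{5,3}$ is injective on the quadruples whose triple is standard, and therefore outside countably many proper closed subsets $Y_n\subset\mathcal P^\perp_{5,3}$.

An irreducible curve through a point outside $\bigcup Y_n$ contains infinitely many such points, so it is not contracted. Hence $r_{5,3}$ is generically finite. It is dominant, since both spaces have dimension $12$. A very general fibre then misses all the $Y_n$, so it is a single point.
\end{proof}

\subsection{\sf The case of genus $6$}

Now $\dim\mathcal P^\perp_{6,3}=13$ and $\dim\mathcal R_{6,3}=15$, so maximal rank means generic finiteness. The next statement therefore completes Theorem~\ref{main}.

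\begin{theorem}\label{six}
A general point of $\mathcal P^\perp_{6,3}$ lies on a curve contracted by $r_{6,3}$.
\end{theorem}

We prove it in the next section, where these curves arise from pencils of surfaces in a Fano threefold.

\section{Fano threefolds with a cyclic symmetry}

\subsection{\sf The threefolds}

Let $\sigma(x,y,z)=(y,z,x)$ act on $Y=\PP^2\times\PP^2\times\PP^2$, and on $\cO_Y(1,1,1)$ by permuting the variables. A bilinear form $\beta$ on $\mathbb C^3$, not necessarily symmetric, defines the invariant subscheme
\begin{equation}\label{X}
X_\beta=\{\beta(x,y)=\beta(y,z)=\beta(z,x)=0\}\subset Y .
\end{equation}
Let $\Omega\subset\PP^8$ be the open set of nondegenerate forms for which the three equations have independent differentials at every point of $X_\beta$.

\begin{lemma}\label{fano}
The set $\Omega$ is not empty. For $\beta\in\Omega$, $X_\beta$ is a smooth connected Fano threefold with anticanonical bundle $\cO(1,1,1)$. It projects onto the divisor $\{\beta(x,y)=0\}$ of $\PP^2\times\PP^2$.
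\end{lemma}

\begin{proof}
Take $\beta(x,y)=\sum x_iy_i$. A linear relation among the three differentials reads
\[
c_3y+c_2z=0,\qquad c_3x+c_1z=0,\qquad c_2x+c_1y=0,
\]
with $x,y,z$ nonzero vectors. Multiplying these by $-c_1,c_2,c_3$ and adding gives $2c_2c_3x=0$. The first equation then forces $c_2=c_3=0$, and the second gives $c_1=0$. So this form lies in $\Omega$.

For any $\beta\in\Omega$, the fibre of $X_\beta$ over a point of $\{\beta(x,y)=0\}$ is an intersection of two lines in $\PP^2$. It is nonempty and connected, so $X_\beta$ is connected. Adjunction gives the anticanonical bundle.
\end{proof}

Let $h_1,h_2,h_3$ be the hyperplane classes of the factors and let $h$ be their sum. The class of $X_\beta$ is $(h_1+h_2)(h_2+h_3)(h_3+h_1)$. So on $X_\beta$ we have $h_i^2h_j=1$ for $i\ne j$ and $h_1h_2h_3=2$, whence
\begin{equation}\label{degrees}
h^3=30,\qquad h_1^2h=2 .
\end{equation}

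\subsection{\sf Invariant anticanonical sections}

For $\beta\in\Omega$ let $V_\beta$ be the space of $\sigma$-invariant sections of $\cO_{X_\beta}(1,1,1)$. It has no base points, since it contains $\lambda(x)\lambda(y)\lambda(z)$ for every linear form $\lambda$. The fixed locus of $\sigma$ on $X_\beta$ is the conic $\beta(x,x)=0$ in the diagonal of $Y$. A flag $\langle s\rangle\subset\langle s,t\rangle$ in $V_\beta$ defines subschemes
\[
\tilde C=\{s=t=0\}\ \subset\ \tilde S=\{s=0\}\ \subset\ X_\beta .
\]
We call the flag \emph{good} if $\tilde S$ is a smooth surface and $\tilde C$ is a smooth curve without fixed points. By Bertini's theorem, good flags form a dense open set. For a good flag, $\tilde S$ is a smooth anticanonical divisor in a Fano threefold, hence a K3 surface. The curve $\tilde C$ is ample on it, of square $30$, so it is connected of genus $16$.

\begin{proposition}\label{quotient}
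For a good flag, $\sigma$ is symplectic of order $3$ on $\tilde S$. The resulting pair $(S,\cE)$ and the curve $C=\tilde C/\sigma$ define a point $[S,\cO_S(C),\cE,C]$ of $\mathcal P^\perp_{6,3}$. Moreover $\dim V_\beta=8$.
\end{proposition}

\begin{proof}
The ample divisor $\tilde S$ meets the fixed conic at some point $o$. We work in an invariant affine chart $\lambda(x)\lambda(y)\lambda(z)\ne0$ containing $o$. The cotangent space of $Y$ at $o$ is the sum of two copies of the regular representation of $\langle\sigma\rangle$. The differentials of the equations \eqref{X} are permuted cyclically, so they span one copy. Hence $\sigma$ has eigenvalues $1,\zeta,\zeta^2$ on $T_o^*X_\beta$. The differential of $s$ is invariant and nonzero, so the eigenvalues on $T^*_o\tilde S$ are $\zeta,\zeta^2$. Their product is $1$, so $\sigma$ is symplectic and Theorem~\ref{nikulin} applies.

The curve $C\subset S$ is smooth of genus $6$ and disjoint from $B$. We check that $\ZZ C\oplus\MM$ is primitive. Let $aC+m\in\Pic S$, with $a\in\mathbb Q$ and $m\in\MM\otimes\mathbb Q$. Intersecting with $C$ gives $10a\in\ZZ$. The class $m$ has integer degree on each component of $B$, and each chain has discriminant $3$; so $3m$ is an integral combination of these components. Then $3aC\in\Pic S$, and $3a\in\ZZ$ because $C^2=10$ is square free. Thus $a\in\ZZ$ and $m\in\Pic S$. Since $\MM$ is primitive, $m\in\MM$.

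Finally $H^1(\cO_{X_\beta})=0$, and the invariant sections of $\cO_{\tilde S}(\tilde C)$ are the sections of $\cO_S(C)$. Restriction to $\tilde S$ therefore gives an exact sequence
\[
0\to\langle s\rangle\to V_\beta\to H^0(\cO_S(C))\to0,
\]
and $\dim V_\beta=1+7$.
\end{proof}

\subsection{\sf The count of moduli}

As $\beta$ varies in $\Omega$, the good flags $\tilde C\subset\tilde S\subset X_\beta$ form an open subset $\mathcal Z$ of a flag bundle over $\Omega$. It is irreducible, of dimension $8+7+6=21$. Performing the previous construction in families, we obtain a morphism
\[
\Phi:\mathcal Z\to\mathcal P^\perp_{6,3}.
\]
The diagonal action of $G=\PGL_3$ on $Y$ commutes with $\sigma$. So $G$ acts on $\mathcal Z$, and $\Phi$ is constant on the orbits.

\begin{lemma}\label{orbits}
Each fibre of $\Phi$ is a union of at most countably many $G$-orbits. Moreover, for a good flag the stabilizer of $\tilde C$ in $G$ is finite.
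\end{lemma}

\begin{proof}
As noted after Theorem~\ref{nikulin}, the image of a flag under $\Phi$ determines $(\tilde S,\sigma,\tilde C)$ up to isomorphism. The embedding $\tilde S\subset Y$ is $(q,q\sigma,q\sigma^2)$, where $q:\tilde S\to\PP^2$ is the first projection. By \eqref{degrees}, the nef line bundle $q^*\cO(1)$ has square $2$. So $q$ is surjective and $h^0(q^*\cO(1))=3$, that is, $q$ is given by a complete linear system. Up to $G$, the embedding is therefore determined by an element of the countable group $\Pic\tilde S$.

The embedding in turn determines $\beta$. Indeed a bilinear form in $x,y$ which vanishes on $\tilde S$ vanishes on $X_\beta$, since $\cO_{X_\beta}(0,0,-1)$ has no sections. By Lemma~\ref{fano} it is then a multiple of $\beta$. This proves the first statement.

The irreducible set $q(\tilde C)$ is not contained in a line, since the class $h_1-\tilde C=-h_2-h_3$ is not effective on $\tilde S$. So only the identity of $G$ fixes it pointwise. Hence the stabilizer acts faithfully on $\tilde C$, a curve of genus $16$, and is finite.
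\end{proof}

\begin{proof}[Proof of Theorem~\ref{six}]
By Lemma~\ref{orbits}, the fibres of $\Phi$ have dimension at most $8$. Since $21-8=13=\dim\mathcal P^\perp_{6,3}$, the map $\Phi$ is dominant.

Take any good flag. Keep $\beta$ and $\langle s,t\rangle$ fixed, and let $\tilde S$ move in the pencil defined by $\langle s,t\rangle$. The good flags so obtained form an irreducible curve $\Lambda\subset\mathcal Z$ through the given one. The pair $(\tilde C,\sigma)$ does not vary along $\Lambda$, so neither does $(C,\eta)$. Thus $r_{6,3}\circ\Phi$ is constant on $\Lambda$.

Suppose that $\Phi$ is constant on $\Lambda$. Since $\Lambda$ is uncountable, infinitely many of its flags lie in one $G$-orbit. They all have the same curve $\tilde C$, whose stabilizer is then infinite, against Lemma~\ref{orbits}. So $\Phi(\Lambda)$ is a curve contracted by $r_{6,3}$, and such a curve passes through every point of $\Phi(\mathcal Z)$.
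\end{proof}

\begin{remark}
The quotient $X_\beta/\sigma$ is a Fano threefold of degree $10$. It is singular along the image of the fixed conic, a rational curve of degree $6$. These are the invariants of the singular Gushel--Mukai threefolds announced in \cite[\S7.1]{GV}. We do not prove that the two constructions agree, and the argument above does not need it.
\end{remark}

\begin{thebibliography}{CEFS}

\bibitem[BaV]{BaV} I. Bauer, A. Verra, \emph{The rationality of the moduli space of genus-4 curves endowed with an order-3 subgroup of their Jacobian}, Michigan Math. J. 59 (2010), 483--504.

\bibitem[Be1]{Be1} A. Beauville, \emph{Determinantal hypersurfaces}, Michigan Math. J. 48 (2000), 39--64.

\bibitem[Be2]{Be2} A. Beauville, \emph{Fano threefolds and K3 surfaces}, in: The Fano Conference, Univ. Torino, 2004, 175--184.

\bibitem[CEFS]{CEFS} A. Chiodo, D. Eisenbud, G. Farkas, F.-O. Schreyer, \emph{Syzygies of torsion bundles and the geometry of the level $\ell$ modular variety over $\overline{\mathcal M}_g$}, Invent. Math. 194 (2013), 73--118.

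\bibitem[D]{D} I. Dolgachev, \emph{Mirror symmetry for lattice polarized K3 surfaces}, J. Math. Sci. 81 (1996), 2599--2630.

\bibitem[FV]{FV} G. Farkas, A. Verra, \emph{Moduli of theta-characteristics via Nikulin surfaces}, Math. Ann. 354 (2012), 465--496.

\bibitem[GP]{GP} A. Garbagnati, Y. Prieto Monta\~nez, \emph{Order 3 symplectic automorphisms on K3 surfaces}, Math. Z. 301 (2022); arXiv:2102.01207.

\bibitem[GV]{GV} A. Garbagnati, A. Verra, \emph{Views on level $\ell$ curves, K3 surfaces and Fano threefolds}, arXiv:2108.12215.

\bibitem[KLV]{KLV} A. L. Knutsen, M. Lelli-Chiesa, A. Verra, \emph{Half Nikulin surfaces and moduli of Prym curves}, arXiv:1708.07339.

\bibitem[MM]{MM} S. Mori, S. Mukai, \emph{Classification of Fano 3-folds with $B_2\ge2$}, Manuscripta Math. 36 (1981), 147--162.

\bibitem[Mu]{Mu} S. Mukai, \emph{Curves, K3 surfaces and Fano 3-folds of genus $\le10$}, in: Algebraic Geometry and Commutative Algebra, vol. I, Kinokuniya, 1988, 357--377.

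\bibitem[Mu1]{Mu1} S. Mukai, \emph{Curves and K3 surfaces of genus eleven}, in: Moduli of Vector Bundles, Dekker, 1996, 189--197.

\bibitem[N]{N} V. V. Nikulin, \emph{Finite automorphism groups of K\"ahler K3 surfaces}, Trans. Moscow Math. Soc. 38 (1980), 71--135.

\bibitem[P]{P} Yu. Prokhorov, \emph{$G$-Fano threefolds, II}, Adv. Geom. 13 (2013); arXiv:1101.3854.

\bibitem[SD]{SD} B. Saint-Donat, \emph{Projective models of K-3 surfaces}, Amer. J. Math. 96 (1974), 602--639.

\end{thebibliography}

\end{document}
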